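\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\Vir{{\mathrm{Vir}}}
\def\Aut{{\mathrm{Aut}}}
\def\sVec{{\mathrm{sVec}}}
\def\ev{{\mathrm{ev}}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\one{{\mathbf 1}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf The classification of chiral CFT extending\\ a tensor product of minimal models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible extensions, local or only relatively local,
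of a tensor product of any number of Virasoro nets with $c<1$ and
$SU(2)_k$-nets. A local extension consists of disjoint blocks from an
explicit list, followed by at most two simple current extensions.
Applied to the doubled theory, this classifies the associated full and
boundary CFTs.
\end{abstract}

\section{Introduction}

Suppose that the stress-energy tensor of a chiral CFT is a sum of
commuting stress-energy tensors with central charges $c_i<1$. The
theory is then an irreducible local extension of
$\Vir_{c_1}\otimes\cdots\otimes\Vir_{c_r}$. The total central charge
is unbounded, and the Moonshine theory is an example. The extensions
which are only relatively local describe boundary CFTs on a
half-space \cite{LR2}. Both kinds are given by $Q$-systems in the
category of superselection sectors \cite{LR1}. The same question arises
for products of $SU(2)$ current algebras, and the two cases are best
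treated together.

For one factor the answer is the $A$-$D$-$E$ classification
\cite{KO,O,KL1,KL2,KLPR}. For several $SU(2)$ factors, Gannon \cite{G1}
found all modular invariants when $r=2$, and also when
$\gcd(k_i+2,k_j+2)\le3$ for all $i\ne j$. Local extensions for $r=2$
were treated by Stanev \cite{St}. The case where all $c_i=1/2$ is the
theory of framed vertex operator algebras \cite{DGH,LY}, and
constructions from ternary codes are known for $c_i=4/5$ \cite{KMY}.
The recent classifications \cite{G2,EMG} concern a single factor of
higher rank. As noted in \cite{G2}, products can be approached through
the Goursat lemma of Davydov, Nikshych and Ostrik \cite{DNO}. To
iterate that lemma, however, one must know the representation
categories of all extensions of all partial products. As far as we
know, the problem for an arbitrary number of arbitrary factors has
remained open.

We solve it in the following form (Theorem \ref{main}). A local
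extension has a {\em skeleton}, which is a family of disjoint blocks of
factors. There are six types of blocks. Once the skeleton is fixed, what
remains is an extension inside an explicit product of a pointed category
and Ising categories. Without Ising factors this is just an isotropic
subgroup of a finite abelian group. With Ising factors it is a
two-step simple current extension of the kind familiar from framed
theories, and we do not simplify it further. For $SU(2)$ currents, for
example, the blocks are eight conformal inclusions and the
indecomposable self-orthogonal ternary codes, whatever the number of
factors.

Our strategy is that of Kawahigashi, Longo, Pennig and Rehren
\cite{KLPR}. They cut the sectors of $\Vir_c$ into a horizontal and a
vertical category of $SU(2)$ type and solve the problem in each. They
then compare Perron-Frobenius dimensions to show that the two pieces
cannot be glued. With many pieces gluing does occur. The comparison of
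dimensions now shows that it involves only two simple pieces at a time
(Lemma \ref{two}), and the irrationality of dimensions controls
the sectors which can still be added (Lemma \ref{residual}). The
description of a single gluing is taken from \cite{DNO}. The simple
pieces and their coincidences also appear there, in the determination of
the Witt relations among the $SU(2)_k$ categories. Lemma \ref{two} is an
analogue of the fact that a subdirect product of non-abelian simple
groups is a product of diagonals.

Section \ref{single} deals with one factor, and Section \ref{local}
with the local extensions of a product. In Section \ref{nonlocal} we
pass to non-local extensions and count the full CFTs for generic
central charges.

\section{The even sectors of the $SU(2)_k$-nets}
\label{single}

All categories are unitary braided fusion categories, and
$\langle X,Y\rangle=\dim\mathrm{Hom}(X,Y)$. An object or a category is
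{\em pointed} if all its irreducible constituents are invertible. An
invertible object of twist $1$ is a {\em boson}. By an {\em algebra} we
mean a connected commutative separable algebra.

Irreducible extensions of a completely rational net have finite index
\cite[Proposition 2.3]{KL1}. Every connected separable algebra is
isomorphic to a $Q$-system, which is unique up to unitary equivalence
\cite{CGGH,Re}. So the irreducible local extensions, up to isomorphisms
fixing the subnet, correspond to the isomorphism classes of algebras.

For an algebra $A$ in $\cE$, we write $\cE_A$ and $\cE_A^0$ for the
categories of modules and of local modules. For a fusion subcategory
$\cK$, the largest subobject $A\cap\cK$ of $A$ lying in $\cK$ is a
subalgebra. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{KO,DMNO} The free module functor $F:\cE\to\cE_A$ is
a tensor functor which preserves dimensions, and
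$\langle FX,FY\rangle=\langle\bar YX,A\rangle$. Algebras containing $A$
are the same as algebras in $\cE_A^0$. If $\cE$ is modular, then
$\cE_A^0$ is modular of dimension $\dim\cE/d(A)^2$, with the same
central charge modulo $8$.

\item[(F2)] \cite{Ki,DGNO} The group $\Aut(A)$ is finite. For a subgroup
$G$, the fixed points $A^G$ form an algebra and $d(A)=|G|\,d(A^G)$. If
$G$ is abelian, its eigenspaces are invertible local $A^G$-modules which
multiply like the characters of $G$. Pointed algebras correspond to
groups $C$ of bosons. The automorphism group of such an algebra $B$ is
the character group $\widehat C$, and the centralizer of $C$ in $\cE$ is
the $\widehat C$-equivariantization of $\cE_B^0$.

\item[(F3)] \cite[Theorem 3.6]{DNO} Let $\phi:\cK\to\cK'$ be a tensor
equivalence which reverses the braiding, where $\cK\subset\cE$ and
$\cK'\subset\cE'$. Then $L(\phi)=\bigoplus_X\bar X\boxtimes\phi(X)$,
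summed over the irreducible objects of $\cK$, is an algebra. Every
algebra in $\cE\boxtimes\cE'$ meeting both factors trivially has this
form, for a unique isomorphism class of $\phi$. The $L(\phi)$-modules in
$\cK\boxtimes\cK'$ form a copy of $\cK$, and the local ones form the
M\"uger center of $\cK$. The automorphisms of $L(\phi)$ are the
characters of the universal grading group of $\cK$.

\item[(F4)] \cite[Propositions 8.15, 8.27]{ENO} If $\dim\cE$ is an
integer, then so is $d(X)^2$ for every irreducible $X$, and the
dimension of every fusion subcategory is an integer dividing $\dim\cE$.
\end{itemize}

Let $\cC(h)$ be the category of sectors of $SU(2)_{h-2}$. We call
$h\ge3$ the {\em height}. The irreducible objects $X_0,\dots,X_{h-2}$
have dimensions and twists
$$d(X_j)=\frac{\sin((j+1)\pi/h)}{\sin(\pi/h)},\qquad
\theta(X_j)=\exp\Big(2\pi i\,\frac{j(j+2)}{4h}\Big).$$
Put $J=X_{h-2}$. A superscript $+$ or $-$ on a category indicates the
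given or the reversed braiding.

The $X_j$ with $j$ even span a subcategory $\cB(h)$ of dimension
$h/(4\sin^2(\pi/h))$. This number is rational only for $h=3,4,6$. For
odd $h$, the category $\cB(h)$ is modular and
$\cC(h)=\cB(h)\boxtimes\langle J\rangle$ with $\theta(J)=\pm i$. For
even $h$, the M\"uger center of $\cB(h)$ is $\langle J\rangle$, with
$\theta(J)=1$ if $h\equiv2$ and $\theta(J)=-1$ if $h\equiv0\pmod4$. We
have $\cB(4)=\sVec$, and we write $\cF=\cB(5)$ for the Fibonacci
category.

By \cite{KO}, the non-trivial algebras in $\cC(h)$ are the following,
each with a unique structure.
\begin{itemize}
\item $\one\oplus J$ for $h\equiv2\pmod4$. We denote its category of
local modules by $\cD(h)$.
\item $E_6=X_0\oplus X_6$ for $h=12$. Its local modules form the Ising
category $SO(5)_1$, and those lying in $\cB(12)$ form $\sVec$.
\item $E_8=X_0\oplus X_{10}\oplus X_{18}\oplus X_{28}$ for $h=30$. Its
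local modules form $\cF$.
\end{itemize}
The algebras $E_6$ and $E_8$ have no proper subalgebra of integer index.
Hence they have no non-trivial automorphism, by (F2).

The irreducible objects of $\cD(h)$ are the $X_j$ with even $j<h/2-1$
and the two halves $X^\pm$ of $X_{h/2-1}$. The non-trivial automorphism
of $\one\oplus J$ induces a braided autoequivalence $t$, the {\em flip},
which exchanges $X^+$ and $X^-$. The category $\cD(6)$ is pointed, with
group $\F_3$ and twist $\exp(2\pi ix^2/3)$. We have
$\cD(10)=\cF^-\boxtimes\cF^-$, with $X^\pm$ as the two Fibonacci
objects.

We call the following categories, with either braiding, {\em components}:
$$\cB(h)\ \ (h\ge5\text{ odd}),\qquad
\cB(h)\ \ (h\ge8,\ 4\mid h),\qquad
\cD(h)\ \ (h\ge14,\ h\equiv2\bmod4).$$
The invertible objects of a component form its M\"uger center, which is
trivial or $\sVec$. Moreover:
\begin{itemize}
\item[$(*)$] If $X$ is a non-invertible irreducible object of a
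component, then $X\bar X$ generates the component, and $\one$ is its only
invertible summand.
\end{itemize}
Indeed, $X_j\bar X_j$ contains the generator $X_2$, while
$X^\pm\overline{X^\pm}$ contains $X_4$ (see \cite[Table 4.1]{KLPR}),
which is irreducible in $\cD(h)$ for $h\ge14$. For $4\mid h$, the object
$J$ fixes no $X_j$ with $j$ even. In particular, a component has no
non-trivial grading.

\begin{lemma}\label{equiv}
Let $\cS$ and $\cS'$ be among the categories displayed above. A
braid-reversing equivalence $\cS^\epsilon\to\cS'^{\epsilon'}$ exists if
and only if $\cS=\cS'$, and either $\epsilon'=-\epsilon$ or
$\cS=\cB(8)$. For $\cS=\cB(h)$ it is unique up to isomorphism. The group
of braided autoequivalences of $\cD(h)$ is $\langle t\rangle$ for
$h\ne18$. For $h=18$ it is the group $S_3$ of permutations of
$X_2,X^+,X^-$.
\end{lemma}

\begin{proof}
In the first family all irreducible objects have different dimensions.
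In the second there is a non-trivial invertible object. The third has
neither property. Within each family the rank determines $h$, so
$\cS=\cS'$.

Suppose that $\epsilon'=\epsilon$. Then $X_2$ is mapped to an object with
the same dimension and the inverse twist. The irreducible objects of
dimension $d(X_2)$ are $X_2$, the object $JX_2$ in the second family, and
$X^\pm$ in the third family when $\sin(3\pi/h)=1/2$, that is, $h=18$.
Their twists are $e^{4\pi i/h}$, $-e^{4\pi i/h}$ and $e^{4\pi i/h}$.
This forces $h=8$. In that case the conformal inclusion
$SU(2)_6\times SU(2)_6\subset SO(9)_1$ provides an equivalence, by (F3).

The groups of braided autoequivalences are computed in \cite{EM1,EM2}.
They are trivial for $\cB(h)$ and as stated for $\cD(h)$.
\end{proof}

\section{Classification of local extensions of tensor products}
\label{local}

Fix a finite set $I$, heights $h_i\ge3$ and signs $\epsilon_i$. Put
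$\cC_i=\cC(h_i)^{\epsilon_i}$ and $\cB_i=\cB(h_i)^{\epsilon_i}$. For
$b\subset I$, let $\cC_b$ and $\cB_b$ be the products over $i\in b$, and
put $\cC=\cC_I$, $\cB=\cB_I$. The parities of the labels grade $\cC$ by
$\F_2^I$, with trivial component $\cB$. We classify the algebras in
$\cC$. The Virasoro case will follow in Corollary \ref{vir}.

A {\em block} is a subset $b\subset I$ together with an algebra $A_b$ in
$\cB_b$ of one of the following six types.

\begin{itemize}
\item[(E)] $b=\{i\}$, $h_i=12$ and $A_b=E_6$.

\item[(P)] $b=\{i,j\}$, $h_i=h_j\ge7$, $\epsilon_i=-\epsilon_j$ and
$A_b=L(\mathrm{id})=\bigoplus_{l\ \mathrm{even}}X_l\boxtimes X_l$.

\item[(P$_8$)] $b=\{i,j\}$, $h_i=h_j=8$, $\epsilon_i=\epsilon_j$ and
$A_b=L(\phi)$, with $\phi$ as in Lemma \ref{equiv}.

\item[(P$_{18}$)] $b=\{i,j\}$, $h_i=h_j=18$ and
$\epsilon_i=-\epsilon_j$. We extend by $\one\oplus J_i$ and
$\one\oplus J_j$, and then by $L(\phi)$ for a $\phi\in S_3$ of order $3$.

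\item[(F)] All heights in $b$ are $5$, $10$ or $30$. Give $i$ the color
$\epsilon_i$ if $h_i\ne10$, and the color $-\epsilon_i$ if $h_i=10$. The
block is a connected graph on $b$ whose edges join opposite colors. The
valence is at most $2$ at height $10$, and at most $1$ otherwise. We
exclude a single vertex of height $5$ or $10$, and the double edge.
To obtain $A_b$, extend by $\one\oplus J_i$ at height $10$ and by $E_8$
at height $30$. This leaves two copies of $\cF^{\pm}$ at each vertex of
height $10$ and one at each other vertex, with the color as sign. Then
extend by $L(\mathrm{id})$ along each edge, using no copy twice.

\item[(T)] All heights in $b$ are $6$. The block is a non-zero subspace
$W\subset\F_3^b$ on which $\sum_i\epsilon_ix_i^2$ vanishes, taken up to
sign changes of the coordinates. We require that $W$ does not split as a
direct sum along a partition of $b$ into two non-empty sets. Extend by
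all $\one\oplus J_i$, and then by the simple currents in $W$. The map
$x\mapsto-x$ lifts to automorphisms of this algebra, which generate
$\widehat W\rtimes\Z_2$. The involutions in this group are conjugate, and
$A_b$ is the fixed point algebra of one of them.
\end{itemize}

A {\em skeleton} $\Sigma$ is a set of disjoint blocks. An index outside
all blocks is {\em free}, and we treat it as a singleton $b$ with
$A_b=\one$. Put $A_\Sigma=\boxtimes_bA_b$. Its local modules form
$\cT_\Sigma=\boxtimes_b\cT_b$, where $\cT_b=(\cC_b)^0_{A_b}$. Let
$\cN_b\subset\cT_b$ be generated by the irreducible $X$ for which
$X\bar X$ is pointed, and put $\cN_\Sigma=\boxtimes_b\cN_b$. We will see
that the $\cN_b$ are as in Table 3.1. There $J$ denotes the module
$J_iA_b$, and the toric code is the pointed modular category on $\Z_2^2$
with twists $1,1,1,-1$.

\bigskip
\begin{center}
\begin{tabular}{l|l}
$b$ & $\cN_b$\\
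\hline
free, $h_i\ne4$ & $\langle J\rangle$\\
free, $h_i=4$ & the Ising category $\cC(4)^{\epsilon_i}$\\
(E) & the Ising category $SO(5)_1^{\epsilon_i}$\\
(P), odd height & $\langle J_i\rangle\boxtimes\langle J_j\rangle$\\
(P), even height & toric code\\
(P$_8$) & the Ising category $SO(9)_1^{\epsilon_i}$\\
(P$_{18}$) & trivial\\
(F) & the product of the $\langle J_i\rangle$ with $h_i=5$\\
(T), $W\ne W^\perp$ & $\langle J\rangle$\\
(T), $W=W^\perp$ & toric code\\
\end{tabular}

\medskip
{\bf Table 3.1.} The categories $\cN_b$.
\end{center}
\medskip

\begin{theorem}\label{main}
Every algebra in $\cC$ comes from an algebra $A'$ in $\cN_\Sigma$, for
some skeleton $\Sigma$. The skeleton and the isomorphism class of $A'$
in $\cN_\Sigma$ form a complete invariant, and every such pair occurs.
\end{theorem}

The proof needs three lemmas. The first is the comparison of dimensions.
A {\em matching} $\Pi$ of a family of components is a set of disjoint
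pairs of them, with an isomorphism class of braid-reversing equivalences
$\phi$ for each pair. We write $L(\Pi)$ for the product of the $L(\phi)$.

\begin{lemma}\label{two}
Let $\cE=\cP\boxtimes\cS_1\boxtimes\cdots\boxtimes\cS_n$, where $\cP$ is
pointed and the $\cS_a$ are components. Let $B$ be an algebra in $\cE$
with $B\cap\cS_a=\one$ for all $a$. Then there is a unique matching $\Pi$
such that $B$ contains $L(\Pi)$ and is a pointed algebra in
$\cE^0_{L(\Pi)}$.
\end{lemma}

\begin{proof}
If $B$ is pointed, we take $\Pi$ empty. Otherwise choose an irreducible
summand $gY_1\cdots Y_s$ of $B$, where $g$ is invertible, the $Y_a$ are
non-invertible and lie in different components, and $s\ge1$ is minimal.
We may assume that $Y_a\in\cS_a$.

Let $F:\cE\to\cE_B$ be the free module functor. By (F1) it is fully
faithful on each $\cS_a$, so $FY_a$ is irreducible. Let $Y$ be a product
of fewer than $s$ of the $Y_a$. By minimality, every common irreducible
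summand of $\bar YY$ and $B$ is invertible. By $(*)$ it is $\one$. So
$FY$ is irreducible too, and Frobenius reciprocity gives
$$F\bar Y_a\cong F\Big(g\prod_{a'\ne a}Y_{a'}\Big),\qquad\text{hence}\qquad
d(Y_a)=\prod_{a'\ne a}d(Y_{a'})$$
for each $a$. All $d(Y_a)$ exceed $1$. This rules out $s=1$. It also
rules out $s\ge3$, since we would have both $d(Y_1)>d(Y_2)$ and
$d(Y_2)>d(Y_1)$. Thus $s=2$.

It follows that $F(Y_1\bar Y_1)\cong F(Y_2\bar Y_2)$. By $(*)$, the
components $\cS_1$ and $\cS_2$ have the same image under $F$. So every
irreducible object of either component occurs in
$B\cap(\cS_1\boxtimes\cS_2)$. By (F3), this algebra is $L(\phi)$ for an
equivalence $\phi:\cS_1\to\cS_2$. The category $\cE^0_{L(\phi)}$ arises
from $\cE$ by replacing $\cS_1\boxtimes\cS_2$ with the M\"uger center of
$\cS_1$, which is pointed. As an algebra in it, $B$ still meets
$\cS_3,\dots,\cS_n$ trivially. Induction on $n$ now gives $\Pi$.

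For uniqueness, note that every invertible local $L(\Pi)$-module has the
form $gL(\Pi)$ with $g\in\cE$ invertible. So the set of components in
which an irreducible summand of $B$ is non-invertible is a union of
pairs of $\Pi$. Each single pair occurs in this way, so $B$ determines
the pairs. For a pair $\{a,a'\}$ we have
$B\cap(\cS_a\boxtimes\cS_{a'})=L(\phi)$, which determines $\phi$ by (F3).
\end{proof}

The invertible objects of $\cB$ are the products of the $J_i$ with $h_i$
even, and they lie in the M\"uger center of $\cB$. Let $Z$ be the group
of bosons among them. For a subgroup $C\subset Z$, let $R_C$ be its
pointed algebra.

Let $B$ be an algebra in $\cB$. Its invertible summands form a subgroup
$C\subset Z$, and each has multiplicity one, by (F1). We define the
{\em saturation} of $B$ by
$$\widetilde B=B\otimes_{R_C}R_Z=\bigoplus_{z\in Z/C}zB.$$
It is commutative and separable because $R_Z$ lies in the M\"uger center.
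It is connected because $zB$ contains $\one$ only for $z\in C$. Up to
isomorphism it does not depend on the embedding of $R_C$ in $B$, since
characters of $C$ extend to $Z$. The group $\widehat{Z/C}$ acts on
$\widetilde B$ through the displayed grading, with fixed points $B$.

Let $C_\Sigma$ be the group of invertible summands of $A_\Sigma$. It is
generated by the following objects:
\begin{itemize}
\item $J_iJ_j$, for each block of type (P) with even height or of type
(P$_8$), and for any two indices in the same block of type (T);
\item $J_i$, for each index of even height in a block of type (P$_{18}$)
or (F).
\end{itemize}

\begin{lemma}\label{saturated}
{\rm(i)} Every algebra in $\cB$ which contains all of $Z$ is isomorphic to
$\widetilde A_\Sigma$ for a unique skeleton $\Sigma$.

{\rm(ii)} We have $\Aut(\widetilde A_\Sigma)=K\rtimes S$. Here
$S=\widehat{Z/C_\Sigma}$, and $K$ is the product of the groups
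$\widehat W$ over the blocks of type {\rm(T)}. An element $s\in S$ acts on
the factor $\widehat W$ of a block $b$ by the sign $s(J_i)$, $i\in b$.
\end{lemma}

\begin{proof}
(i) Let $B$ be such an algebra and put $B_1=\boxtimes_i(B\cap\cB_i)$. The
algebra $B\cap\cB_i$ is $\one\oplus J_i$ or $E_8$ if $h_i\equiv2\pmod4$.
It is $\one$ or $E_6$ if $h_i=12$, and it is $\one$ otherwise. So
$\cB^0_{B_1}$ is a product of components, of copies of $\sVec$, and of a
pointed category with group $\F_3^{I_6}$, where $I_6=\{i:h_i=6\}$. As an
algebra in this category, $B$ meets every component trivially.

Lemma \ref{two} gives a matching $\Pi$ such that $B$ is pointed over
$L(\Pi)$. The group of invertible local $L(\Pi)$-modules is the product of
$\F_3^{I_6}$ with a $2$-group, namely the image of the invertible objects
of $\cB$. The subgroup which defines $B$ is the sum of its $3$-part $W$ and
its $2$-part. The latter consists of bosons and contains the image of $Z$,
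so it equals this image. Thus $B$ is determined by $(B_1,\Pi,W)$.

An isomorphism of two such algebras restricts to an automorphism of
$B_1$. So the isomorphism class of $B$ corresponds to $B_1$ together with
the orbit of $(\Pi,W)$ under $\Aut(B_1)$. This group is generated by the
flips $t_i$ at the indices with $B\cap\cB_i=\one\oplus J_i$. The flip
$t_i$ changes the sign of a coordinate if $h_i=6$, and it exchanges two
Fibonacci components if $h_i=10$. If $h_i\ge14$, it is composed with the
equivalence at $i$.

Split $W$ into indecomposable summands, and group together the indices
which are linked by $\Pi$. By Lemma \ref{equiv}, the possible pieces and
their orbits are as follows.
\begin{itemize}
\item An algebra $E_6$ gives a block (E).
\item A pair of components $\cB(h)$ with $h\ge7$ gives (P) or (P$_8$).
\item For a pair of components $\cD(h)$, the orbits are the double cosets
of $\langle t\rangle$. The trivial double coset gives (P). The only other
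one occurs for $h=18$ and gives (P$_{18}$).
\item For linked Fibonacci components, or an algebra $E_8$ on its own, an
orbit is the same as a graph. The double edge gives (P) with height $10$,
and the other graphs give (F).
\item A non-zero indecomposable summand of $W$ gives (T).
\end{itemize}
The only identification which is not a matter of definition is that of
(P) for $h\equiv2\pmod4$. There $A_b\oplus J_iA_b$ meets $\cB_i$ in
$\one\oplus J_i$ and contains $X_2\boxtimes X_2$. So its matching
identifies the two copies of $\cD(h)$ and preserves $X_2$, as required.
Hence the orbits correspond to the skeletons, and $\widetilde A_\Sigma$
represents the orbit $\Sigma$.

(ii) An automorphism $g$ of $\widetilde A_\Sigma$ acts on $R_Z$ by a
character $\chi$ of $Z$. We claim that $\chi$ is trivial on $C_\Sigma$.
The algebra $E_8$ has no non-trivial automorphism. Neither has $L(\phi)$
for a pair of components, by (F3) and $(*)$. This proves the claim for the
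generators $J_i$ coming from $E_8$, and for the generators $J_iJ_j$ of
heights divisible by $4$.

For the other generators we use that the restriction of $g$ to $B_1$ is a
product of flips which fixes $(\Pi,W)$. In a block (P), it must contain
both flips or neither. In a block (P$_{18}$) it contains neither, because
the double coset has four elements. In a block (F) it contains no flip,
since a flip at an end of an edge can preserve the matching only if the
edge is double. In a block (T) it contains all flips or none, because $W$
splits into the eigenspaces of any sign change which preserves it. This
proves the claim.

So $\Aut(\widetilde A_\Sigma)$ is the semidirect product of $S$ with the
group of automorphisms which are trivial on $R_Z$. Such an automorphism is
trivial on $B_1$ and on $L(\Pi)$. It is therefore given by a character of
$W$, and every character occurs. The flips act on $W$ by sign changes,
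which gives the stated action of $S$.
\end{proof}

Let $\cT_b^\ev\subset\cT_b$ consist of the modules which lie in $\cB_b$.
An irreducible module $X$ is homogeneous for the grading, so
$X\bar X\in\cT_b^\ev$.

\begin{lemma}\label{residual}
The categories $\cN_b$ are those of Table 3.1. The invertible objects of
$\cT_b^\ev$ are the modules $zA_b$ with $z\in\cB_b$ invertible. If a fusion
subcategory of $\cT_b^\ev$ is not pointed and has integer dimension, then
the heights in $b$ are $6$ and the dimension is divisible by $3$.
\end{lemma}

\begin{proof}
For a free index, $\cT_b^\ev=\cB_i$. If $X_j$ is not invertible, then
$X_j\bar X_j$ contains $X_2$, which generates $\cB_i$ and is invertible only
at height $4$. If $\cB_i$ is not pointed, its dimension is irrational unless
$h_i=6$, when it is $6$. This settles the free indices.

For (E) and (P$_8$), the category $\cT_b$ is the stated Ising category, and
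$\cT_b^\ev=\langle J\rangle$. For (P$_{18}$) we have $\dim\cT_b=1$.

For (P) we have $\dim\cT_b=4$ by (F1), and $\cT_b^\ev$ is the M\"uger center
of $\cB_i$ by (F3). The module $J_iA_b$ is invertible. By (F2), so is the odd
part $\bigoplus_{l\ \mathrm{odd}}X_l\boxtimes X_l$ of the algebra
$L(\mathrm{id})$ of $\cC_i$. This odd part is a boson, and its monodromy with
$J_iA_b$ is $-1$. This gives both entries of the table.

For (F), the category $\cT_b^\ev$ is the product of the unused copies of
$\cF^\pm$. The category $\cT_b$ is its product with the $\langle J_i\rangle$ of
height $5$. A non-trivial irreducible object of $\cT_b^\ev$ has irrational
squared dimension, so (F4) applies.

For (T), the module $J$ is a boson whose local modules form the pointed
category $W^\perp/W$. So $\dim\cT_b=4|W^\perp/W|$, and $\cT_b^\ev$ is the
centralizer of $J$. By (F2), it is the equivariantization of $W^\perp/W$ under
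$x\mapsto-x$. Its irreducible objects are $\one$, $J$, and one object $Y$ with
$Y\bar Y=\one\oplus J\oplus Y$ for each pair $\pm x\ne0$. Each $Y$ generates a
subcategory of dimension $6$, which proves the last two assertions by (F4).

It remains to find $\cN_b$ for (T). An irreducible $X$ outside $\cT_b^\ev$ has
$\theta(JX)=-\theta(X)$, so $X\bar X$ does not contain $J$. Hence $\cN_b$ is
pointed. If $W\ne W^\perp$, an invertible object centralizes $Y\bar Y$ and thus
$J$, so it lies in $\cT_b^\ev$. If $W=W^\perp$, then $\cT_b$ is pointed of order
$4$. Its other two objects have all labels odd, so their twists are
$\pm\exp(2\pi i\sum_i\epsilon_i/8)$. The Gauss sum $i^{\sum\epsilon_i}$ of
$\F_3^b$ is $1$, since $W=W^\perp$. So these twists are $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be an algebra in $\cC$. Write $A=\bigoplus_\gamma A_\gamma$ according to
the grading by $\F_2^I$, so that $A_0=A\cap\cB$.

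We first describe $A_0$. Let $C\subset Z$ be its group of invertible summands.
By Lemma \ref{saturated}, $\widetilde A_0\cong\widetilde A_\Sigma$ for a unique
skeleton $\Sigma$, which we call the skeleton of $A$. The $2$-group
$H=\widehat{Z/C}$ acts on $\widetilde A_0$ with fixed points $A_0$. Since $K$ is
a $3$-group, $S$ is a Sylow $2$-subgroup of $\Aut(\widetilde A_\Sigma)$. We may
thus identify the two saturations in such a way that $H\subset S$. Then
$C\supset C_\Sigma$ and
\begin{equation}\label{even}
A_0=\widetilde A_\Sigma^{\,H}=\bigoplus_{z\in C/C_\Sigma}zA_\Sigma .
\end{equation}
So $A$ is an algebra in $\cT_\Sigma$, and $A_0$ is a pointed subalgebra there.

Next we show that $A$ lies in $\cN_\Sigma$. The characters of $\F_2^I$ act on $A$
with fixed points $A_0$. By (F2), each non-zero $A_\gamma$ is an invertible local
$A_0$-module of order at most $2$. The invertible local $A_0$-modules of order at
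most $2$ form a $2$-group, which is stable under the automorphisms of $A_0$.
Equivariantization turns this group into a fusion subcategory
$\cK\subset\cT_\Sigma$. This subcategory contains $A$, and its dimension is a power
of $2$.

Let $X=\boxtimes_bX_b$ be an irreducible summand of $A$ in $\cT_\Sigma$. Then
$X_b\bar X_b$ is a subobject of $X\bar X$, so it lies in $\cK\cap\cT_b^\ev$. By (F4)
the dimension of this category is a power of $2$, and by Lemma \ref{residual} it is
pointed. Hence $X_b\in\cN_b$ for all $b$.

Conversely, let $A'$ be any algebra in $\cN_\Sigma$. By Table 3.1, $\dim\cN_\Sigma$ is
a power of $2$. Lemma \ref{residual} then shows that the part of $A'$ lying in $\cB$
has the form (\ref{even}). Its saturation is $\widetilde A_\Sigma$, so the skeleton of
$A'$ is $\Sigma$.

It remains to show that $A$ determines $A'$. This holds if every embedding of algebras
$\iota:A_\Sigma\to A$ is carried to the one in (\ref{even}) by an automorphism of $A$.
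The image of $\iota$ lies in $A_0$, and $\iota$ acts on $R_{C_\Sigma}$ by a character.
Extending this character to $Z$, we extend $\iota$ to an endomorphism of the algebra
$\widetilde A_\Sigma$. This is an automorphism, because the algebra is connected and
separable. Write it as $ks$ with $k\in K$ and $s\in S$. Since $s$ fixes $A_\Sigma$, the
map $\iota$ is the restriction of $k$.

The image of $\iota$ is the fixed point algebra of $kSk^{-1}$, and it is fixed by $H$.
By (F2) we get $H\subset kSk^{-1}$. For $u\in H$, the commutator $u^{-1}k^{-1}uk$ then
lies in $K\cap S$, so $k$ commutes with $H$. By Lemma \ref{saturated} (ii), $k$ is
supported on those blocks of type (T) whose objects $J_i$ all lie in $C$. For such a
block $b$, the algebra $A$ is a local module over $\boxtimes_{i\in b}(\one\oplus J_i)$,
and so it is graded by $\F_3^b$. Extending $k$ from $W$ to characters of these groups
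$\F_3^b$, we obtain an automorphism of $A$ which restricts to $\iota$.
\end{proof}

\begin{remark}{\rm
If $\cN_\Sigma$ is pointed, $A'$ is just a group of bosons in it. In general, the proof
shows that $A$ arises from $A_\Sigma$ in two steps. The first adjoins the binary code
$C$. The second adjoins a group of bosons among the local $A_0$-modules which embeds in
$\F_2^I$ through the grading. When all $h_i=4$, the skeleton is empty and this is the
description by structure codes in \cite{DGH,LY}.
}\end{remark}

We turn to the Virasoro nets. Let $c=1-6/m(m+1)$. The coset construction \cite{GKO,X},
in the categorical form of \cite{FFRS}, identifies the sectors of $\Vir_c$ with the local
modules over $\one\oplus z$ in
$$\cC(m)^+\boxtimes\cC(3)^+\boxtimes\cC(m+1)^-,\qquad z=J\boxtimes J\boxtimes J.$$
The outer factors account for the horizontal and the vertical sectors of \cite{KLPR}.

\begin{corollary}\label{vir}
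Consider a finite tensor product of $SU(2)_k$-nets and Virasoro nets with $c<1$. Let each
$SU(2)_k$ contribute an index $(k+2,+)$ to $I$. Let each Virasoro net contribute indices
$(m,+)$, $(3,+)$, $(m+1,-)$ and a boson $z$. Then the irreducible local extensions
correspond bijectively to the pairs $(\Sigma,A')$ of Theorem \ref{main} in which $A'$
contains $zA_\Sigma$ for each of these bosons.
\end{corollary}

\begin{proof}
Let $B$ be the product of the algebras $\one\oplus z$. By (F1), the extensions are the
algebras $A$ in $\cC$ with an embedding $B\to A$. Two embeddings differ by an automorphism
of $B$. This extends to $A$, because the degrees of the objects $z$ in $\F_2^I$ are linearly
independent. So only the isomorphism class of $A$ matters.
\end{proof}

\begin{remark}{\rm
For a product of $SU(2)$-nets all signs are $+$. Apart from the ternary codes at level $4$,
there are then exactly eight kinds of blocks. In terms of the levels $k_i=h_i-2$ they are
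$$(10),\ (28),\ (6,6),\ (3,8),\ (8,28),\ (3,8,3),\ (3,8,28),\ (28,8,28).$$
These are the conformal inclusions into $SO(5)$, $G_2$, $SO(9)$, $Sp(6)$, $F_4$, $SO(12)$,
$E_7$ and $E_8$ at level $1$. If no level is $2$, $4$, $6$, $8$, $10$ or $28$, every
irreducible local extension is therefore a simple current extension.
}\end{remark}

\begin{remark}{\rm
We may multiply $\cC$ by a pointed category $\cP$, as one does for the $N=2$ minimal models
in Gepner's construction. Include the group of $\cP$ in the grading. Then (\ref{even}) is
unchanged, and $A$ is still a simple current extension of $A_0$. If no height is $6$, or if
$\dim\cP$ is prime to $3$, Theorem \ref{main} holds with $\cN_\Sigma\boxtimes\cP$ in place of
$\cN_\Sigma$. Indeed, one defines $\cK$ by the invertible modules of order dividing
$2\dim\cP$, and Lemma \ref{residual} applies as before.
}\end{remark}

\section{Non-local extensions and boundary CFT}
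\label{nonlocal}

Consider a net as in Corollary \ref{vir}. Its irreducible, relatively local extensions
correspond to the irreducible $Q$-systems in its category of sectors \cite{LR1}, and also to
its Haag dual boundary CFTs \cite{LR2}. Such a $Q$-system is the same as an indecomposable
module category with an orbit $[v]$ of irreducible objects under module autoequivalences
\cite{O}. The indecomposable module categories correspond to the Lagrangian algebras in the
product of the category with its reverse, that is, to the algebras whose category of local
modules is trivial \cite{DMNO}. These describe the maximal two-dimensional CFTs \cite{BKL}.

We therefore {\em double} the data of Corollary \ref{vir}, by adding a copy of each index with
the opposite sign and a copy of each boson $z$. Call a skeleton {\em complete} if
\begin{itemize}
\item every free index has height $3$ or $4$,
\item every block of type (F) uses all its copies of $\cF^\pm$, and
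\item $W=W^\perp$ in every block of type (T).
\end{itemize}

\begin{theorem}\label{nonlocal-class}
The maximal two-dimensional CFTs correspond bijectively to the pairs $(\Sigma,A')$, where
$\Sigma$ is a complete skeleton of the doubled data and $A'$ is an isomorphism class of
Lagrangian algebras in $\cN_\Sigma$ containing all $zA_\Sigma$. The irreducible, relatively
local extensions correspond bijectively to the triples $(\Sigma,A',[v])$.
\end{theorem}

\begin{proof}
Corollary \ref{vir} holds with the same proof for the doubled data. By the proof of Lemma
\ref{residual}, $\Sigma$ is complete exactly when all $\cT_b^\ev$ are pointed, that is, when
$\cT_\Sigma=\cN_\Sigma$. So it suffices to show that a Lagrangian algebra has a complete
skeleton. For such an algebra, $\dim\cT_\Sigma=d(A')^2$ by (F1). This is a power of $2$, because
$A'$ arises by two simple current extensions with $2$-groups. By (F4) and Lemma \ref{residual},
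all $\cT_b^\ev$ are pointed.
\end{proof}

For a single $SU(2)_k$-net we recover the Dynkin diagrams. The two indices either form one block
or give two Ising categories. The block (P) gives $A$ and, for even height, also $D$. At heights
$5$ and $6$ its role is played by a block (F) or (T). Two blocks (E) give $E_6$, the block
(P$_{18}$) gives $E_7$, and an edge between two vertices of height $30$ gives $E_8$. For a single
Virasoro net, no block contains both heights $m$ and $m+1$. This is the decoupling of the two
graphs found in \cite{KLPR}.

Away from seven heights, the classification can be expressed by a formula. Put
$$\mathcal H=\{4,6,8,10,12,18,30\},\qquad
\lambda(r)=\prod_{j=0}^{r-1}(1+2^j).$$
The factor $\lambda$ below agrees with the count of simple current invariants in \cite{KS}.

\begin{corollary}
{\rm(i)} Consider a product of $r$ nets $SU(2)_k$, with $n_k$ factors of level $k$ and no height
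in $\mathcal H$. The number of maximal two-dimensional CFTs is
$$\lambda(r')\prod_{k\ge3}n_k!\,,$$
where $r'=r$ if all levels are even, and $r'=r-1$ otherwise.

{\rm(ii)} Consider a product of $r$ Virasoro nets, with $n_m$ factors of central charge
$1-6/m(m+1)$. Suppose that $m,m+1\notin\mathcal H$ whenever $n_m\ne0$. The number of maximal
two-dimensional CFTs is
$$\lambda(r)\prod_h(n_h+n_{h-1})!\,.$$
\end{corollary}

\begin{proof}
The only blocks available are those of type (P) and the edges between two vertices of height $5$,
which behave in the same way. So a complete skeleton consists of a bijection between the indices
of sign $+$ and those of sign $-$, for each height $h\ge5$. The number of indices of each sign is
$n_{h-2}$ in (i), and $n_h+n_{h-1}$ in (ii). This gives the factorials.

By Table 3.1, $\cN_\Sigma$ is pointed and its group is an elementary abelian $2$-group. Let $w$ be
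the product of all $J_i$ of odd height. For every invertible $x$ in $\cN_\Sigma$, the monodromy of
$x$ and $w$ is $\theta(x)^2$. A Lagrangian group of bosons therefore centralizes $w$, and so
contains it.

In (i) the group of $\cN_\Sigma$ has order $4^r$. Let $U$ be the subgroup generated by the boson
$w$, which is trivial exactly when all levels are even. Then $U^\perp/U$ has order $4^{r'}$. In
(ii) there are $2r$ blocks and $2r$ free indices, so the group has order $4^{3r}$. Let $U$ be the
subgroup generated by the $2r$ bosons $z$. They are independent, as one sees on the indices of
height $3$. Their product is $w$, because $J_iJ_j$ is trivial in a block of even height. Now
$U^\perp/U$ has order $4^r$.

In both cases we have to count the Lagrangian subgroups of $U^\perp/U$. There the twist takes only
the values $\pm1$, so it is a non-degenerate quadratic form over $\F_2$. The form is split, because
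the doubled theory has central charge $0$. A split form of dimension $2n$ has $\lambda(n)$ maximal
isotropic subspaces.
\end{proof}

The invariants above determine the chiral $Q$-system of each boundary CFT. We have not computed the
operator product coefficients of the corresponding local fields.

\end{document}
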